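# A short proof of the duality between UCS p-groups and IAC algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasby, Ribeiro and Schneider proved that, for odd $p$, the $p$-groups of exponent $p^2$ with exactly three characteristic subgroups correspond to the anti-commutative $\mathbb F_p$-algebras with irreducible automorphism group. We give a short, self-contained proof. The key step lifts an algebra isomorphism to the groups by bounding the order of one subgroup of their direct product. Separately, we give short proofs of their companion theorem on these algebras, including the classification in dimension four.

## 1. Introduction

Throughout, $p$ is an odd prime and $p$-groups are finite. A group is *UCS* if it has exactly three characteristic subgroups. A subgroup $H$ of a $p$-group $G$ is *powerful* if $[H,H]\le H^p$, and *powerfully embedded* if $[H,G]\le H^p$. We write $[x,y]=x^{-1}y^{-1}xy$, and bars denote images in $\bar G=G/\Phi(G)$.

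An *algebra* is a non-zero finite-dimensional vector space $L$ with a bilinear product satisfying $v\cdot v=0$. It is *abelian* if the product is zero, *simple* if its only ideals are $0$ and $L$, and *IAC* if $\operatorname{Aut}(L)$ is irreducible on $L$. For subspaces $U,W$, the span of all products $u\cdot w$ is denoted $U\cdot W$.

For a UCS $p$-group $G$ of exponent $p^2$, let $\mathcal L(G)$ be the space $\bar G$ with the product $\bar x\cdot\bar y=\bar z$, where $z^p=[x,y]$. We show below that this is well defined. The main theorem of [GRS], their Theorem 1.1, is the following.

**Theorem A.** *The map $G\mapsto\mathcal L(G)$ is a bijection from the isomorphism classes of UCS $p$-groups of exponent $p^2$ to those of IAC algebras over $\mathbb F_p$. For such a group $G$, with $L=\mathcal L(G)$, the following hold.*

*(a) The natural map $\operatorname{Aut}(G)\to\operatorname{Aut}(L)$ is onto. Its kernel consists of the automorphisms trivial on $G/\Phi(G)$. For non-abelian $G$, this is the group $\operatorname{Aut}_C(G)$ of central automorphisms.*

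*(b) The map $H\mapsto\bar H$ is a bijection from the powerful subgroups containing $\Phi(G)$ to the subalgebras of $L$.*

*(c) Under this bijection, powerfully embedded subgroups correspond to ideals.*

*(d) For $k\ge2$, the direct power $G^{\times k}$ is UCS of exponent $p^2$, and $\mathcal L(G^{\times k})\cong L^{\oplus k}$.*

In [GRS], part (a) reads $\operatorname{Aut}(G)/\operatorname{Aut}_C(G)\cong\operatorname{Aut}(L)$. That wording needs $G$ to be non-abelian, as their abstract assumes, since every automorphism of an abelian group is central. The wording above covers both cases.

### Previous proofs

There are two known routes from algebras back to groups.

The first uses relatively free groups, following Higman [Hi]. The proof in [GRS] constructs $G$ as a quotient of such a group and lifts automorphisms by proving that the relation subgroup is invariant. It then obtains uniqueness from polycyclic presentations. It also imports three structural lemmas from Glasby, Pálfy and Schneider [GPS] and a theorem on linear wreath products. The recent general lifting lemma of Su and Xia [SX, Lemma 2.3] also goes through a relatively free group.

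The second is the exponential–logarithm correspondence of Baer [Ba] and Lazard. Browder and Pakianathan [BP, §2.1] record the resulting equivalence between all anti-commutative $\mathbb F_p$-algebras and what they call bracket groups, and refer elsewhere for its proof. On this route one puts an addition on an arbitrary bracket group, verifies the abelian group axioms, identifies the result with $(\mathbb Z/p^2)^r$, and recovers the multiplication from it.

The group–algebra correspondence is also used in [HT]. Direct powers of UCS groups were treated by Taunt [Ta].

### What is new

The contribution is the proof. One order count, Lemma 1, gives both the injectivity of $\mathcal L$ and the lifting of automorphisms. It replaces the free groups and presentations of the first route, and the whole logarithm half of the second. No result about UCS groups or linear groups is quoted, and abelian groups need no separate construction.

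Obtaining an isomorphism from its graph is a classical device, used for example for semisimple Lie algebras in [Hu, §14.2]. The formula in Lemma 2 is Baer's, in the form given in [BP]. Lemma 3 and parts (b)–(d) condense arguments of [GPS] and [GRS].

Section 2 is the entire proof of Theorem A. Sections 3 and 4 are independent of it and reprove the second theorem of [GRS].

## 2. Proof of Theorem A

We use only these textbook facts.

* **(F1)** A non-trivial $p$-group $G$ has non-trivial centre, and $\Phi(G)=G'G^p$. A subset generates $G$ if and only if its image spans $\bar G$.
* **(F2)** If $G'\le Z(G)$, then $[x,y]$ is multiplicative in each variable, and $(xy)^n=x^ny^n[y,x]^{\binom n2}$.

Following [BP], call a non-trivial $p$-group $G$ a *bracket group* if $\Phi(G)$ is central and $\bar x\mapsto x^p$ is a well-defined isomorphism $\pi\colon\bar G\to\Phi(G)$. Such a group has exponent $p^2$ and order $p^{2r}$, where $r=\dim\bar G$. By (F2), $\mathcal L(G)$ is then a well-defined algebra, and
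$$x^p=\pi(\bar x),\qquad [x,y]=\pi(\bar x\cdot\bar y).\tag{1}$$
An isomorphism of bracket groups commutes with $\pi$, so it induces an isomorphism of their algebras.

**Lemma 1.** *If $G$ and $H$ are bracket groups, then every isomorphism $f\colon\mathcal L(G)\to\mathcal L(H)$ is induced by an isomorphism $G\to H$.*

*Proof.* Choose $x_1,\dots,x_r\in G$ lifting a basis of $\bar G$, and choose $y_i\in H$ with $\bar y_i=f(\bar x_i)$. Let
$$S=\langle(x_1,y_1),\dots,(x_r,y_r)\rangle\le G\times H.$$
Every $(x,y)\in S$ satisfies $\bar y=f(\bar x)$. Since $f$ preserves products, (1) shows that all $p$-th powers and commutators in $S$ lie in the group
$$\{(\pi(v),\pi(f(v))):v\in\bar G\},$$
which has order $p^r$. Thus $|\Phi(S)|\le p^r$. As $S$ has $r$ generators, $|S|\le p^{2r}$.

By (F1), $S$ projects onto both $G$ and $H$, and these have order $p^{2r}$. So both projections are bijective, and $S$ is the graph of the required isomorphism. ∎

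**Lemma 2.** *Every algebra $L$ over $\mathbb F_p$ is the algebra of a bracket group.*

*Proof.* Identify the space $L$ with $M/pM$, where $M=(\mathbb Z/p^2)^r$. Write $\bar x=x+pM$, and let $\pi\colon L\to pM$ be the isomorphism $\bar x\mapsto px$. On $M$ define
$$x\circ y=x+y+\tfrac12\pi(\bar x\cdot\bar y).$$
Both bracketings of $x\circ y\circ z$ equal
$$x+y+z+\tfrac12\pi(\bar x\cdot\bar y+\bar x\cdot\bar z+\bar y\cdot\bar z).$$
So $(M,\circ)$ is a group with identity $0$, inverses $-x$ and $n$-th powers $nx$.

For $z\in pM$ we have $x\circ z=z\circ x=x+z$. Hence $x\circ y=y\circ x\circ\pi(\bar x\cdot\bar y)$, and (1) holds. The Frattini subgroup is therefore the central subgroup $pM$, and $(M,\circ)$ is a bracket group with algebra $L$. ∎

**Lemma 3.** *A $p$-group $G$ is UCS of exponent $p^2$ if and only if it is a bracket group and $\mathcal L(G)$ is IAC.*

*Proof.* Let $G$ be UCS of exponent $p^2$, with characteristic subgroups $1<N<G$. Since $1\ne G^p\le\Phi(G)\ne G$ and $Z(G)\ne1$, we have
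$$N=G^p=\Phi(G)\le Z(G).$$
By (F2), $[y,x]^p=[y^p,x]=1$. As $p$ divides $\binom p2$, the map $x\mapsto x^p$ is a homomorphism onto $N$. Its kernel is characteristic, non-trivial and proper, so it is also $N$. Thus $G$ is a bracket group.

Now let $G$ be any bracket group and $L=\mathcal L(G)$. By Lemma 1, $\operatorname{Aut}(G)$ induces exactly $\operatorname{Aut}(L)$ on $L$. So the invariant subspaces of $L$ correspond to the characteristic subgroups containing $\Phi(G)$. Via $\pi$, they also correspond to those contained in $\Phi(G)$. In particular, if $G$ is UCS then $L$ is IAC.

Conversely, let $L$ be IAC and let $K$ be characteristic in $G$. If $\bar K=L$, then $K=G$ by (F1). Otherwise $\bar K=0$, so $K\le\Phi(G)$, and $K$ is $1$ or $\Phi(G)$. ∎

*Proof of Theorem A.* The map is well defined by Lemma 3, injective by Lemma 1, and surjective by Lemmas 2 and 3.

(a) Surjectivity is Lemma 1. If $G$ is non-abelian, then $Z(G)$ is proper, non-trivial and characteristic, so $Z(G)=\Phi(G)$. The kernel is then $\operatorname{Aut}_C(G)$.

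(b), (c) The subgroups $H\ge\Phi(G)$ correspond to the subspaces $\bar H$ of $L$. By (1),
$$H^p=\pi(\bar H),\qquad[H,H]=\pi(\bar H\cdot\bar H),\qquad[H,G]=\pi(\bar H\cdot L).$$
Both claims follow because $\pi$ is injective.

(d) Working coordinatewise, $G^{\times k}$ is a bracket group with algebra $L^{\oplus k}$. By Lemma 3 it suffices to show that $L^{\oplus k}$ is IAC.

Every non-zero $v\in L$ is moved by some automorphism. Otherwise $L=\langle v\rangle$ would be abelian, and the automorphism $-1$ would move $v$.

Let $W$ be a non-zero invariant subspace of $L^{\oplus k}$, and take $w\in W$ with some coordinate $w_i\ne0$. Apply an automorphism moving $w_i$ in the $i$-th coordinate only, and subtract $w$. This gives a non-zero element of $W$ in the $i$-th summand. So $W$ contains that summand, by irreducibility. Permuting the summands gives $W=L^{\oplus k}$. ∎

## 3. The companion theorem

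The following is [GRS, Theorem 1.2].

**Theorem B.** *Let $F$ be a field.*

*(a) An IAC algebra over $F$ is a direct sum of isomorphic simple IAC algebras.*

*(b) A non-abelian $3$-dimensional IAC algebra over $F$ is a simple Lie algebra.*

*(c) For odd $q$, the number of isomorphism classes of non-abelian $4$-dimensional IAC algebras over $\mathbb F_q$ is $0$ if $5\mid q$, is $1$ if $q\equiv\pm1\pmod5$, and is $2$ if $q\equiv\pm2\pmod5$.*

*(d) Let $m\ge2$ with $m\equiv2\pmod4$, and let $\operatorname{char}F$ be $0$ or greater than $m$. There is a non-abelian $(m+1)$-dimensional IAC algebra over $F$ on which $\mathrm{SL}_2(F)$ acts absolutely irreducibly by automorphisms.*

In [GRS], part (b) assumes $\operatorname{char}F\ne2$, and part (d) assumes that the characteristic is $0$ or greater than $2m$.

We have also corrected two points of wording. The count in (c) must omit the abelian algebra, as it does in [GRS, Theorem 5.2]. The action in (d) cannot be faithful: $-I$ would then act as the scalar $-1$, of determinant $-1$, although it lies in the derived subgroup of $\mathrm{SL}_2(F)$. Our action is the same as theirs.

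*Proof of (a).* Let $I$ be a minimal ideal of the IAC algebra $L$. Its images under $\operatorname{Aut}(L)$ are minimal ideals that span $L$, so $L=I_1\oplus\dots\oplus I_k$ for some of these images. Distinct summands have zero product. Hence ideals of $I_i$ are ideals of $L$, and $I_i\cong I$ is simple.

If $L$ is abelian, then $\dim I=1$ and we are done. Otherwise $I\cdot I\ne0$. Each image $J$ of $I$ then has $0\ne J\cdot I_i\subseteq J\cap I_i$ for some $i$, so $J=I_i$. Thus $\operatorname{Aut}(L)$ permutes the summands of $L\cong I^{\oplus k}$. If $U\subseteq I$ is $\operatorname{Aut}(I)$-invariant, it follows that $U^{\oplus k}$ is $\operatorname{Aut}(L)$-invariant. So $I$ is IAC. ∎

*Proof of (b).* The expression $(x\cdot y)\cdot z+(y\cdot z)\cdot x+(z\cdot x)\cdot y$ is trilinear and alternating. In dimension $3$ its values span an invariant subspace of dimension at most $1$, which must be $0$. So $L$ is a Lie algebra. If it were not simple, (a) would make it a direct sum of $1$-dimensional algebras, hence abelian. ∎

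*Proof of (d).* We use the classical transvectant product (compare [Di]). Let $L$ be the space of binary forms of degree $m=2k$, so that $k$ is odd. Cayley's operator
$$\Omega=\partial_{X_1}\partial_{Y_2}-\partial_{Y_1}\partial_{X_2}$$
commutes with the diagonal action of $\mathrm{SL}_2(F)$, by the chain rule. It changes sign when the indices $1,2$ are exchanged. Hence
$$f\cdot g=\Omega^k\bigl(f(X_1,Y_1)\,g(X_2,Y_2)\bigr)\Big|_{X_1=X_2=X,\ Y_1=Y_2=Y}$$
is an invariant alternating product on $L$. It is non-zero because $X^m\cdot Y^m=(m!/k!)^2X^kY^k$.

Let $W$ be a non-zero submodule, after any extension of scalars. The unipotent substitution $u\colon Y\mapsto X+Y$ fixes a non-zero vector of $W$. Since $u-1$ lowers every positive $Y$-degree by exactly one, this vector is a multiple of $X^m$. So $W$ contains $(X+jY)^m$ for $0\le j\le m$. These forms span the whole space, by the Vandermonde determinant and because all $\binom mi$ are non-zero in $F$. ∎

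## 4. Dimension four

The proof of (c) in [GRS] is a sketch. It rests on the classification in [GPS] of certain finite irreducible linear groups of degree four, which analyses their minimal normal subgroups. We use linear algebra instead. Our starting point is a pair of planes with zero product; for such planes in generic algebras, see [Te].

Let $K$ be algebraically closed of characteristic not $2$. Let $E$ be the $K$-algebra with basis $e_i$, $i\in\mathbb F_5^\times$, and products
$$e_i\cdot e_{2i}=e_{3i},\qquad e_i\cdot e_{-i}=0.$$
This table belongs to the family in [GRS, §6]. Call a subspace of a $K$-algebra *canonical* if all automorphisms, linear and semilinear, preserve it.

**Proposition 4.** *Let $V$ be a non-abelian $4$-dimensional $K$-algebra whose only canonical subspaces are $0$ and $V$, and suppose $|\operatorname{Aut}(V)|>4$. Then $\operatorname{char}K\ne5$, $V\cong E$ and $|\operatorname{Aut}(V)|\le20$.*

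*Proof.* **Two planes.** We have $V\cdot V=V$, so the kernel $N$ of the product $\Lambda^2V\to V$ has dimension $2$. A bivector $\omega$ is decomposable exactly when $\omega\wedge\omega=0$. Hence the planes in $V$ with zero product correspond to the isotropic lines of the symmetric form $\omega\wedge\omega'$ on $N$.

If this form had rank $1$, there would be just one such plane. If it had rank $0$, then $N=\langle u\wedge v,u\wedge w\rangle$ for some $u,v,w$, and these planes would span a $3$-space. Both cases give a forbidden canonical subspace.

So the form is non-degenerate, and it has exactly two isotropic lines, which are not orthogonal. Thus there are exactly two planes $A,B$ with zero product, and they are complementary. Multiplication is an isomorphism
$$A\otimes B\longrightarrow V=A\oplus B.\tag{2}$$

**A quadratic form.** For $a\in A$, multiplication by $a$ kills $A$ and so induces an endomorphism $T_a$ of $V/A$. Define $T_b$ on $V/B$ similarly for $b\in B$. The linear form $v\mapsto\operatorname{tr}(w\mapsto v\cdot w)$ has a non-zero canonical kernel, so it vanishes. Thus all $T_a$ and $T_b$ have trace zero. Put
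$$Q(a+b)=\det T_a+\det T_b.$$
The radical of $Q$ is canonical, so $Q$ is zero or non-degenerate.

Suppose $Q=0$. The determinant is a non-degenerate quadratic form on the $3$-space $\mathfrak{sl}_2(K)$, so it does not vanish on any plane. Hence $a\mapsto T_a$ is not injective. The canonical subspace $\{a+b:T_a=0,\ T_b=0\}$ is then non-zero, so it is $V$. This gives $A\cdot B\subseteq A\cap B=0$, contrary to (2).

Therefore $Q$ is non-degenerate on $V$, and so on each of the orthogonal summands $A$ and $B$.

**An automorphism of order five.** Every automorphism preserves $Q$ and the pair $\{A,B\}$. If it preserves each plane, its determinants $\alpha,\beta$ on them are $\pm1$. By (2), $\alpha\beta=\alpha^2\beta^2=1$. So
$$R=\operatorname{Aut}(V)\cap\bigl(\mathrm{SO}(A)\times\mathrm{SO}(B)\bigr)$$
has index at most $4$ in $\operatorname{Aut}(V)$, and hence $R\ne1$.

In bases of $A$ and $B$ consisting of isotropic vectors, $R$ is diagonal. Let $1\ne g\in R$ have eigenvalues $s^{\pm1}$ on $A$ and $t^{\pm1}$ on $B$. By (2), there is an equality of multisets
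$$\{(t/s)^{\pm1},(st)^{\pm1}\}=\{s^{\pm1},t^{\pm1}\}.$$
If one of $s,t$ were $1$, both would be, so neither is. After replacing $t$ by $t^{-1}$ if necessary, we have $t/s\in\{s,s^{-1}\}$ and $st\in\{t,t^{-1}\}$. Hence $t=s^2$ and $st^2=1$.

So $s$ is a primitive fifth root of unity, and $\operatorname{char}K\ne5$. Moreover, $g\mapsto s$ embeds $R$ in the group of fifth roots of unity, so $|\operatorname{Aut}(V)|\le20$.

**The multiplication table.** Choose eigenvectors $e_i$ with $ge_i=s^ie_i$. Then $A=\langle e_1,e_4\rangle$ and $B=\langle e_2,e_3\rangle$, so $e_i\cdot e_{-i}=0$. Also $e_i\cdot e_{2i}=c_ie_{3i}$, with $c_i\ne0$ by (2).

Take $e_3=e_1\cdot e_2$ and $e_4=e_3\cdot e_1$, so that $c_1=c_3=1$. With this convention, multiplying $e_1,e_2$ by $\lambda,\mu$ multiplies $c_2$ by $\lambda\mu^2$ and $c_4$ by $\lambda^3\mu$. By extracting a fifth root we can make both equal to $1$. Thus $V\cong E$. ∎

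*Proof of Theorem B(c).* Let $K=\overline{\mathbb F}_q$. We use Galois descent for finite-dimensional $K$-spaces. It says that the fixed vectors of a bijection that is semilinear for $x\mapsto x^q$ make up an $\mathbb F_q$-form of the space, and that every stable subspace is spanned by fixed vectors.

A group of order at most $4$ is never irreducible in dimension $4$. Indeed, the orbit of a non-zero vector would be a basis, and its sum would be a non-zero fixed vector. So if $L$ is a non-abelian $4$-dimensional IAC algebra over $\mathbb F_q$, then $|\operatorname{Aut}(L)|>4$. By descent, canonical subspaces of $L\otimes K$ come from invariant subspaces of $L$. Proposition 4 now gives $5\nmid q$ and $L\otimes K\cong E$.

Assume $5\nmid q$. It remains to count the $\mathbb F_q$-forms of $E$ that are IAC. Fix a primitive fifth root of unity $s$. The automorphisms
$$g\colon e_i\mapsto s^ie_i,\qquad h\colon e_i\mapsto e_{2i}$$
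generate the Frobenius group $\Gamma=C_5\rtimes C_4$. It is irreducible on $E$, since $g$ has distinct eigenvalues and $h$ permutes the eigenlines transitively. Proposition 4 therefore applies to $E$ and gives $\operatorname{Aut}(E)=\Gamma$.

The semilinear automorphism $\phi(\sum x_ie_i)=\sum x_i^qe_{qi}$ commutes with $g$ and $h$. The $\mathbb F_q$-forms of $E$ are the fixed algebras $L_\gamma$ of the maps $\gamma\phi$, for $\gamma\in\Gamma$. The isomorphisms $L_\gamma\to L_\delta$ are the restrictions of those $\alpha\in\Gamma$ with $\alpha\gamma\phi\alpha^{-1}=\delta\phi$, that is, with $\alpha\gamma\alpha^{-1}=\delta$. So the isomorphism classes of forms correspond to the conjugacy classes of $\Gamma$, and $\operatorname{Aut}(L_\gamma)=C_\Gamma(\gamma)$. There are three cases.

* If $\gamma=1$, the automorphism group is $\Gamma$, and $L_\gamma$ is IAC.
* If $\gamma$ has order $2$ or $4$, its centralizer has order $4$, and $L_\gamma$ is not IAC.
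* The elements of order $5$ form one class, with centralizer $\langle g\rangle$. This group is irreducible on $L_\gamma$ exactly when $X^4+X^3+X^2+X+1$ is irreducible over $\mathbb F_q$, that is, when $q\equiv\pm2\pmod5$.

This gives the stated count. ∎
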